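\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{set}[theo]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Stein and pseudoconcave complements]
{Stein and pseudoconcave complements\\ of singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we study the complement $X\setminus Y$ of a compact hypersurface $Y$ with arbitrary singularities in a complex manifold $X$. We prove that the normal bundle of an irreducible $Y$ is pseudo-effective whenever $X\setminus Y$ is Stein. H\"oring--Peternell proved this for smooth hypersurfaces of compact K\"ahler manifolds and left the singular case open. Moreover, when $X$ is compact K\"ahler and $Y$ is any hypersurface, we show that three conditions are equivalent: $Y$ has numerical dimension zero, $X\setminus Y$ is pseudoconcave in the sense of Andreotti, and every K\"ahler metric on $X\setminus Y$ has finite volume. As a corollary, $Y$ supports a non-zero modified nef divisor as soon as its complement is Stein or carries a complete K\"ahler metric with non-negative Ricci curvature.
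\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec1}

The function theory of a Zariski open set $X\setminus Y$ is closely tied to the positivity of its boundary $Y$. By Goodman's theorem \cite{Goo69}, the boundary of an affine variety supports an ample divisor after a suitable blow-up. For a connected curve on a surface, Grauert's criterion \cite{Gra62} describes the opposite extreme: if the intersection matrix is negative definite, then the curve can be contracted, and holomorphic functions extend across it. Stein complements lie between these two cases. Serre's example shows that they may have no non-constant regular function (see \cite[Chapter VI]{Har70}), so the positivity of the boundary has to be extracted from functions of uncontrolled growth. In higher dimensions there is the further difficulty that a divisor without positivity need not be contractible.

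We prove two main results. The first one concerns the normal bundle of a singular hypersurface in an arbitrary complex manifold (see Theorem \ref{thm-normal}). The second one is a substitute for Grauert's criterion on compact K\"ahler manifolds of any dimension (see Theorem \ref{thm-concave}).

\subsection{Positivity of normal bundles --H\"oring--Peternell's problem--}

H\"oring--Peternell asked for conditions under which the complement of an irreducible hypersurface $Y$ in a compact K\"ahler manifold is Stein (see \cite[Problem 1.5]{HP}). For smooth $Y$, they proved that the normal bundle $N_{Y/X}:=\mathcal{O}_X(Y)|_Y$ must be pseudo-effective (see \cite[Theorem 1.6]{HP}). Their proof combines a comparison theorem of Kosarew--Peternell \cite{KP90} with Yang's converse of the Andreotti--Grauert theorem \cite{Yan19}. They point out that the comparison theorem is what confines their result to smooth hypersurfaces. Thus the following case remained open.

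\begin{prob}[{cf. \cite[Subsection 1.2]{HP}}]\label{prob-HP}
Let $Y$ be an irreducible, possibly singular, hypersurface in a compact K\"ahler manifold $X$ such that $X\setminus Y$ is Stein. Is $N_{Y/X}$ pseudo-effective?
\end{prob}

We call a line bundle on $Y$ \textit{pseudo-effective} if its pull-back to one (equivalently, any) resolution of $Y$ is pseudo-effective. For projective $X$ and singular $Y$, the weaker inequalities $Y^2\cdot H_1\cdots H_{n-2}\geq 0$ for nef divisors $H_j$ on $X$ are proved in \cite[Section 3]{HP}. We answer Problem \ref{prob-HP} affirmatively in the following form, where $X$ need be neither K\"ahler nor compact.

\begin{theo}\label{thm-normal}
Let $Y$ be a compact irreducible hypersurface in a complex manifold $X$ of dimension $n\geq 2$. Assume that $N_{Y/X}$ is not pseudo-effective. Then the following hold$:$
\begin{enumerate}
\item[(1)] Every plurisubharmonic function on $X\setminus Y$ extends to a plurisubharmonic function on $X$.
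\item[(2)] For any holomorphic vector bundle $F$ on $X$, every holomorphic section of $F$ on $X\setminus Y$ is meromorphic along $Y$.
\end{enumerate}
In particular, a compact irreducible hypersurface with Stein complement has pseudo-effective normal bundle.
\end{theo}

Statement (2) is the comparison theorem needed in \cite{HP}, now for singular $Y$ and under a numerical hypothesis. Theorem \ref{thm-local} gives a version for reducible hypersurfaces. The conclusion cannot be improved to nefness, even for smooth $Y$ with affine complement (see \cite[Proposition 1.4]{HP}).

\subsection{Characterization of pseudoconcave complements}

On a compact K\"ahler manifold, one can ask for positivity of the class of $Y$ itself. Following Boucksom \cite{Bou04}, we say that $Y$ is \textit{exceptional} if no non-zero effective $\mathbb{R}$-divisor supported on $Y$ is modified nef (that is, nef in codimension one). Equivalently, the positive part of the divisorial Zariski decomposition of $Y$ vanishes, which means that $Y$ has numerical dimension zero.

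We compare this condition with the following notion of Andreotti \cite{And63}. A connected complex manifold $U$ is \textit{pseudoconcave} if it has a non-empty open set $\Omega\Subset U$ such that every $p\in\partial\Omega$ admits arbitrarily small neighborhoods $W$ for which $p$ is an interior point of
$$
\Big\{x\in W \ \Big|\ |f(x)|\leq \sup_{W\cap\Omega}|f| \text{ for all } f\in\mathcal{O}(W)\Big\}.
$$
Pseudoconcave manifolds share many finiteness properties with compact ones. The classical examples are arithmetic quotients of bounded symmetric domains (see \cite{AG61}, \cite{Bor70}). Our second result determines all the pseudoconcave Zariski open sets of compact K\"ahler manifolds. There is no loss in assuming that the boundary is a hypersurface, since we may blow it up.

\begin{theo}\label{thm-concave}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq 2$. Let $Y=\{s=0\}$ be a non-empty reduced hypersurface, where $s$ is a section of the hermitian line bundle $\mathcal{O}_X(Y)$, and put $U:=X\setminus Y$. Then the following conditions are equivalent$:$
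\begin{enumerate}
\item[(1)] $Y$ is exceptional.
\item[(2)] There is a composition $\mu:Z\to X$ of blow-ups with smooth centers over $Y$ such that $\mu^{-1}(Y)=\bigcup E_i$ has simple normal crossings, together with an $\mathbb{R}$-divisor $D=\sum a_iE_i$ with all $a_i>0$ such that no restriction $D|_{E_i}$ is pseudo-effective.
\item[(3)] $U$ is pseudoconcave.
\item[(4)] Every $\omega$-plurisubharmonic function $\varphi$ on $U$ satisfies $\varphi\leq C-A\log|s|$ for some constants $A,C>0$.
\item[(5)] Every K\"ahler metric on $U$ has finite volume.
\end{enumerate}
\end{theo}

For $n=2$, condition (2) says that the boundary is negative definite. In (5), nothing is assumed about the cohomology class of the metric or its behavior near $Y$.

The implication $(1)\Rightarrow(2)$ uses the transcendental Morse inequality. This is due to Witt Nystr\"om \cite{WN19} for projective manifolds, and it was proved in general in the recent preprint \cite{Tos26} of Tosatti. We use \cite{Tos26} only for this implication and only for non-projective $X$. Theorem \ref{thm-normal} does not depend on either result.

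\begin{cor}\label{cor-main}
Let $X$, $Y$, $U$ be as in Theorem \ref{thm-concave}. Assume one of the following$:$
\begin{enumerate}
\item[(a)] $U$ has a non-constant plurisubharmonic function, for example $U$ is Stein.
\item[(b)] $U$ has a complete K\"ahler metric with non-negative Ricci curvature.
\item[(c)] Some holomorphic map from $U$ to a compact K\"ahler manifold does not extend meromorphically to $X$.
\end{enumerate}
Then $Y$ supports a non-zero effective modified nef $\mathbb{R}$-divisor. In particular, if $Y$ is irreducible, then $Y$ is modified nef.
\end{cor}

A modified nef class is pseudo-effective on every prime divisor (see \cite[Proposition 2.4]{Bou04}), so case (a) refines the answer to Problem \ref{prob-HP}. We stress that these are necessary conditions for Steinness. We do not give a sufficient one, and the full criterion requested in \cite[Problem 1.5]{HP} is not obtained here.

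\smallskip

The paper is organized as follows. In Section \ref{Sec2}, we recall facts on pseudo-effective classes and prove two lemmas on divisors whose restrictions to the boundary components are pseudo-effective. In Section \ref{Sec3}, we show that the absence of such divisors produces a barrier function along $Y$. In Section \ref{Sec4}, we prove Theorem \ref{thm-normal}, Theorem \ref{thm-concave}, and Corollary \ref{cor-main}.

\section{Preliminaries}\label{Sec2}

Manifolds are connected, and ``psh'' stands for plurisubharmonic. We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$. For a smooth real $(1,1)$-form $\theta$, a \textit{$\theta$-psh function} is a quasi-psh function $\varphi$ with $\theta+dd^c\varphi\geq 0$. We use the same symbol for a divisor or a closed form and for its Bott--Chern class.

\subsection{Classes that are not pseudo-effective}\label{Sec2-1}

Let $M$ be a compact complex manifold of dimension $m\geq 1$. We denote by $\mathcal{G}(M)$ the convex cone of strictly positive $dd^c$-closed smooth $(m-1,m-1)$-forms on $M$. It is non-empty by \cite{Gau77}, and each of its elements is a positive multiple of $\omega_M^{m-1}$ for some hermitian form $\omega_M$ (see \cite{Mic82}). In the next theorem, the first statement is Lamari's criterion. The second one is Yang's observation, whose short proof we recall.

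\begin{theo}[{\cite[Lemme 3.3]{Lam99}, \cite{Yan19}}]\label{thm-lamari}
Let $\theta$ be a smooth closed real $(1,1)$-form on $M$.
\begin{enumerate}
\item[(1)] The class of $\theta$ is pseudo-effective if and only if $\int_M\theta\wedge\Phi\geq 0$ for every $\Phi\in\mathcal{G}(M)$.
\item[(2)] If the class of $\theta$ is not pseudo-effective, then there are a hermitian form $\omega_M$ and a smooth function $f$ with $(dd^cf-\theta)\wedge\omega_M^{m-1}>0$ on $M$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of $(2)$]
By (1), we can take $\omega_M$ with $dd^c\omega_M^{m-1}=0$ and $\int_M\theta\wedge\omega_M^{m-1}<0$. The elliptic operator $f\mapsto dd^cf\wedge\omega_M^{m-1}$ has index zero, and its kernel consists of the constants. Hence its image is the space of top degree forms with integral zero. We can therefore solve $(dd^cf-\theta)\wedge\omega_M^{m-1}=\lambda\,\omega_M^m$ with a constant $\lambda>0$.
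\end{proof}

\subsection{Volumes and divisorial Zariski decompositions}\label{Sec2-2}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. The \textit{volume} $\vol(\alpha)$ of a pseudo-effective class $\alpha$ is the supremum of $\int_XT_{\ac}^n$ over the closed positive currents $T\in\alpha$, where $T_{\ac}$ is the absolutely continuous part. The volume is finite, it is invariant under pull-back by modifications, and it does not decrease when a pseudo-effective class is added (see \cite{Bou02}).

We use Demailly's regularization \cite{Dem92} in the form given in \cite[Section 2]{Bou02}. For a K\"ahler current $T$, there are K\"ahler currents $T_j$ with analytic singularities in the same class such that the Lelong numbers of $T_j$ are at most those of $T$, and $(T_j)_{\ac}\to T_{\ac}$ almost everywhere. In particular, the volume of a big class is computed by K\"ahler currents with analytic singularities.

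A class is \textit{modified nef} if, for every $\ep>0$, it contains a closed current $T\geq-\ep\omega$ whose generic Lelong number along every prime divisor is zero. Modified nef classes form a closed convex cone.

\begin{theo}[{\cite[Section 3]{Bou04}}]\label{thm-zariski}
To a pseudo-effective class $\alpha$ one can attach an effective $\mathbb{R}$-divisor $N(\alpha)$ with the following properties$:$ every closed positive current $T\in\alpha$ satisfies $T\geq[N(\alpha)]$, the class $\alpha-N(\alpha)$ is modified nef, and $\vol(\alpha-N(\alpha))=\vol(\alpha)$.
\end{theo}

\begin{theo}[{\cite{WN19} for projective $X$, \cite{Tos26} in general}]\label{thm-morse}
For nef classes $\alpha$ and $\beta$ on $X$, we have
$$
\vol(\alpha-\beta)\geq\alpha^n-n\,\alpha^{n-1}\cdot\beta.
$$
\end{theo}

\subsection{Boundary divisors of positive type}\label{Sec2-3}

\begin{set}\label{setting}
Let $X$ be a complex manifold of dimension $n\geq 2$ with a hermitian form $\omega$. Let $Y=\{s=0\}$ be a non-empty compact reduced hypersurface, and put $U:=X\setminus Y$. A \textit{model} is a finite composition $\mu:Z\to X$ of blow-ups with smooth centers over $Y$ such that $\mu^{-1}(Y)=E_1\cup\dots\cup E_r$ is a simple normal crossing divisor. We identify $Z\setminus\mu^{-1}(Y)$ with $U$. An $\mathbb{R}$-divisor $D=\sum a_iE_i$ is said to be
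\begin{itemize}
\item \textit{of positive type} if $D$ is effective and non-zero, and $D|_{E_i}$ is pseudo-effective for every $i$;
\item \textit{of negative type} if, for every $i$, we have $a_i>0$ and $D|_{E_i}$ is not pseudo-effective.
\end{itemize}
\end{set}

The first lemma is a variant of the negativity lemma. It is proved by the usual reduction to surfaces (cf. \cite[Lemma 3.39]{KM98}).

\begin{lemm}\label{lemm-negativity}
If $D$ is of positive type on a model $\mu:Z\to X$, then $D\leq\mu^*\mu_*D$. In particular, we have $\mu_*D\neq 0$.
\end{lemm}

\begin{proof}
Write the $\mu$-exceptional divisor $G:=\mu^*\mu_*D-D$ as $G^+-G^-$, where $G^{\pm}$ are effective without common components. Suppose that $G^-\neq 0$. Let $W$ be an irreducible component of $\mu(\supp G^-)$ and put $d:=\dim W\leq n-2$. Take a small ball $B\subset X$ around a general point of $W$. We may assume that every component of $G^-$ meeting $\mu^{-1}(B)$ has image $W$, and that there is a submersion $\pi:B\to\mathbb{C}^d$ restricting to an open embedding of $W\cap B$.

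For $x\in W\cap B$, put $Z_x:=(\pi\circ\mu)^{-1}(\pi(x))$. By Sard's theorem, for almost every $x$, the slice $Z_x$ is smooth and transverse to all the strata of $\mu^{-1}(Y)$. For a component $E$ of $G^-$ with $\mu(E)=W$, the intersection $E_x:=E\cap Z_x$ is the fiber of $E\to W$ over $x$, so it is smooth and projective. By Fubini's theorem, for almost every $x$, a positive current in the class $D|_E$ can be restricted to each component of $E_x$. We fix a point $x$ with these properties. Then $D|_{E_x}$ is pseudo-effective.

After shrinking $B$ around $x$, we cut $Z_x$ by $n-2-d$ general members of a $\mu$-very ample linear system. We obtain a smooth surface $S$ on which $\mu$ is proper and generically finite. The divisor $C:=G^-|_S$ is non-zero, effective, and contracted to $x$. Hence $C^2<0$. Since $G^+|_S$ and $C$ have no common components, we get
$$
D\cdot C=-G\cdot C=C^2-G^+\cdot C<0.
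$$
On the other hand, $C$ is a positive combination of complete intersections of ample divisors in the fibers $E_x$, so $D\cdot C\geq 0$. This is a contradiction.
\end{proof}

For nef classes, inequalities of the next kind are known as reverse Khovanskii--Teissier inequalities (see \cite{LX17}). We need one for divisors of positive type, which are not necessarily nef.

\begin{lemm}\label{lemm-reverse}
Assume that $(X,\omega)$ is compact K\"ahler. Let $D$ be of positive type on a model $\mu:Z\to X$, let $P$ be a K\"ahler class on $Z$, and put $h:=\mu^*\omega$. Then
$$
\frac{D\cdot h^{n-1}}{P\cdot h^{n-1}}\leq 2^{n-1}\,\frac{D\cdot P^{n-1}}{P^n}.
$$
\end{lemm}

\begin{proof}
For $0\leq j\leq n-1$, put
$$
d_j:=D\cdot h^j\cdot P^{n-1-j}\geq 0,\qquad e_j:=h^j\cdot P^{n-j}>0.
$$
For $j\leq n-2$, consider the bilinear form $Q(x,y):=x\cdot y\cdot h^j\cdot P^{n-2-j}$ on $H^{1,1}(Z,\mathbb{R})$. By the mixed Hodge index theorem (see \cite{DN06}) and a passage to the limit, $Q$ has at most one positive eigenvalue. Since $Q(P,P)=e_j>0$, it is negative semi-definite on $P^{\perp}$. We have $Q(h,h)\geq 0$, and also
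$$
Q(D,D)=\sum_i a_i\,(D|_{E_i})\cdot(h|_{E_i})^j\cdot(P|_{E_i})^{n-2-j}\geq 0
$$
because $D$ is of positive type.

Write $D=aP+D'$ and $h=bP+h'$ with $D',h'\in P^\perp$, so that $a=d_j/e_j$ and $b=e_{j+1}/e_j$. Then $-Q(D',D')\leq a^2e_j$ and $-Q(h',h')\leq b^2e_j$. The Cauchy--Schwarz inequality on $P^\perp$ gives
$$
d_{j+1}=Q(D,h)=ab\,e_j+Q(D',h')\leq 2ab\,e_j.
$$
Thus $d_{j+1}/e_{j+1}\leq 2d_j/e_j$. The lemma follows by combining these inequalities for $j=0,\dots,n-2$.
\end{proof}

\section{Barriers along a hypersurface}\label{Sec3}

Throughout this section, we work in Setting \ref{setting}. The goal is to construct a function of the following kind.

\begin{defi}\label{def-barrier}
A \textit{barrier} is a continuous function $\rho:U\to(-\infty,0]$ with the following properties:
\begin{enumerate}
\item[(i)] $\rho=0$ outside a compact proper subset of $X$.
\item[(ii)] $\rho$ tends to $-\infty$ along $Y$, and $\rho\geq C\log|s|$ near $Y$ for some $C>0$.
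\item[(iii)] For every $p\in U$ with $\rho(p)<0$, there are a holomorphic disc $\gamma:\mathbb{D}\to\{\rho<0\}$ with $\gamma(0)=p$ and a smooth function $g$ on $\mathbb{D}$ such that
$$
g\leq\rho\circ\gamma,\qquad g(0)=\rho(p),\qquad g>g(0)\ \text{ on }\mathbb{D}\setminus\{0\},\qquad dd^cg\geq\gamma^*\omega.
$$
\end{enumerate}
\end{defi}

We begin with a numerical alternative. Its assumption says that every non-zero effective boundary divisor fails to be pseudo-effective on some component. Its conclusion gives one divisor that fails on all the components at once.

\begin{prop}\label{prop-alternative}
A model that carries no divisor of positive type carries a divisor of negative type.
\end{prop}

\begin{proof}
For $\Phi=(\Phi_1,\dots,\Phi_r)\in\prod_i\mathcal{G}(E_i)$, we define the $r\times r$ matrix $M(\Phi)$ by
$$
M(\Phi)_{ij}:=\int_{E_i}c_1(E_j)\wedge\Phi_i,
$$
where $c_1$ is the first Bott--Chern class. For $i\neq j$, this entry equals $\int_{E_i\cap E_j}\Phi_i\geq 0$. Let $\mathcal{C}\subset\mathbb{R}^r$ be the convex cone formed by the vectors of column sums $(\sum_iM(\Phi)_{ij})_j$, as $\Phi$ varies.

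Suppose that $\mathcal{C}$ does not meet the open negative orthant. By separating these two convex cones, we find a non-zero vector $a\in\mathbb{R}^r_{\geq 0}$ whose scalar product with every element of $\mathcal{C}$ is non-negative. For $D:=\sum a_jE_j$, this means that
$$
\sum_i\int_{E_i}c_1(D)\wedge\Phi_i\geq 0\quad\text{for all }\Phi.
$$
The forms $\Phi_i$ can be rescaled independently, so each summand is non-negative. By Theorem \ref{thm-lamari} (1), the divisor $D$ is of positive type, contrary to the assumption.

Hence there is a matrix $M=M(\Phi)$ whose column sums are all negative. For large $t>0$, the matrix $B:=M+tI$ has non-negative entries and column sums less than $t$. Therefore the series
$$
a:=\sum_{k\geq 0}t^{-k-1}B^k\,\mathbf{1},\qquad \mathbf{1}:={}^t(1,\dots,1),
$$
converges to a vector with positive entries, and $Ma=-\mathbf{1}$. The divisor $D:=\sum a_jE_j$ satisfies $\int_{E_i}c_1(D)\wedge\Phi_i=-1$ for every $i$, so it is of negative type.
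\end{proof}

Theorem \ref{thm-lamari} (2) now provides a metric and a function on each $E_i$, but these data need not agree on $E_i\cap E_j$. We combine them by taking a maximum after adding small logarithmic poles, a gluing device familiar from \cite{DP04}. The metrics never have to be glued, because condition (iii) asks for only one disc through each point.

\begin{prop}\label{prop-barrier}
If some model carries a divisor $D=\sum a_iE_i$ of negative type, then there exists a barrier.
\end{prop}

\begin{proof}
Let $s_i$ be the canonical section of $\mathcal{O}_Z(E_i)$. We fix smooth hermitian metrics, write $dd^c\log|s_i|^2=[E_i]-\theta_i$, and put $\theta:=\sum a_i\theta_i$.

By Theorem \ref{thm-lamari} (2), there are a hermitian form $\omega_i$ and a smooth function $f_i$ on $E_i$ such that $(dd^cf_i-\theta)\wedge\omega_i^{n-2}>0$ on $E_i$. We extend them to a hermitian form and a smooth function on $Z$. For a complex hyperplane $H\subset T_pZ$, let $\tr_H$ denote the trace of the restriction to $H$ with respect to $\omega_i|_H$. At a point $p\in E_i$, we have
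\begin{align*}
&\tr_H(dd^cf_i-\theta)>0 \quad\text{for } H=T_pE_i,\\
&\tr_H(dd^c|s_i|^2)\geq 0,\quad\text{with equality only for }H=T_pE_i.
\end{align*}
The set of pairs $(p,H)$ with $p\in E_i$ is compact. After adding a large multiple of $|s_i|^2$ to $f_i$, we may thus assume that $\tr_H(dd^cf_i-\theta)>0$ for all these pairs. By continuity, there are constants $c>0$ and $0<\delta<\min_j a_j$, and neighborhoods $V_i$ of $E_i$, with the following property: for $p\in V_i$, every hyperplane of $T_pZ$ contains a complex line on which
\begin{equation}\label{eq-line}
dd^cf_i-\theta+\delta\theta_i\geq c\,\mu^*\omega.
\end{equation}

We define functions on $U$ by
$$
\rho_i:=\frac{2}{c}\Big(\sum_ja_j\log|s_j|^2-\delta\log|s_i|^2+f_i\Big),\qquad\widetilde\rho:=\max_i\rho_i.
$$
Note that $dd^c\rho_i=\frac{2}{c}(dd^cf_i-\theta+\delta\theta_i)$ on $U$. Let $V$ be a relatively compact open neighborhood of $\mu^{-1}(Y)$ with $\overline V\neq Z$. If $V$ is small enough, then the following hold:
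\begin{enumerate}
\item[(a)] No $\partial\rho_i$ vanishes at any point of $V\cap U$.
\item[(b)] If $p\in V\cap U$ and $\widetilde\rho(p)=\rho_i(p)$, then $p\in V_i$.
\end{enumerate}
Indeed, in normal crossing coordinates we have $\partial\rho_i=\sum b_j\,dw_j/w_j+O(1)$ with all $b_j>0$, which gives (a). The equality $\widetilde\rho(p)=\rho_i(p)$ implies $|s_i(p)|\leq C\min_j|s_j(p)|$ for a uniform constant $C$, which gives (b).

After adding the same constant to all the $\rho_i$, we have $\widetilde\rho>0$ on $\partial V$. We put $\rho:=\min(\widetilde\rho,0)$ on $V\cap U$ and $\rho:=0$ elsewhere. This function is continuous and satisfies (i). It satisfies (ii) because each $\rho_i$ has a logarithmic pole with positive coefficient along each $E_j$.

To check (iii), let $\rho(p)<0$ and choose $i$ with $\rho(p)=\rho_i(p)$. By (a), (b), and \eqref{eq-line}, there is a non-zero vector $v\in\ker\partial\rho_i(p)$ such that $dd^c\rho_i\geq 2\omega$ on $\mathbb{C}v$. In local coordinates, consider $\gamma(\zeta):=p+\zeta v+\zeta^2v'$. Since $\partial\rho_i(p)\neq 0$, we can choose $v'$ so that the Taylor expansion of $g:=\rho_i\circ\gamma$ has no terms in $\zeta^2$ and $\overline\zeta{}^2$. Then
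$$
g(\zeta)=\rho(p)+\lambda|\zeta|^2+O(|\zeta|^3)\quad\text{with }\lambda>0.
$$
The restrictions of $\gamma$ and $g$ to a sufficiently small disc satisfy (iii).
\end{proof}

Next we derive a maximum principle from a barrier $\rho$. Let $L$ be the closure of $\{\rho<0\}$ in $U$. By (i) and (ii), the sets
$$
\Gamma:=L\cap\{\rho=0\}\quad\text{and}\quad L_t:=L\cap\{\rho\geq -t\}\quad(t>0)
$$
are compact.

\begin{lemm}\label{lemm-maximum}
Let $A\geq 0$ and let $\varphi$ be an $A\omega$-psh function on a neighborhood of $L_t$. Then $\varphi+A\rho\leq\max_\Gamma\varphi$ on $L_t$.
\end{lemm}

\begin{proof}
The upper semi-continuous function $\varphi+A\rho$ attains its maximum over $L_t$ on a compact subset, and we may assume that this maximum is finite. Among the maximum points, we choose a point $p$ at which $\rho$ is largest. It suffices to show that $\rho(p)=0$.

Suppose that $\rho(p)<0$, and take $\gamma$ and $g$ as in (iii). The disc $\gamma(\mathbb{D})$ lies in $L_t$. The function $u:=\varphi\circ\gamma+Ag$ is subharmonic, and
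$$
u\leq(\varphi+A\rho)\circ\gamma\leq(\varphi+A\rho)(p)=u(0).
$$
Hence $u$ is constant, and every point of $\gamma(\mathbb{D})$ is a maximum point. But $\rho(\gamma(\zeta))\geq g(\zeta)>\rho(p)$ for $\zeta\neq 0$, which contradicts the choice of $p$.
\end{proof}

We summarize this section in the following theorem, where $Y$ may be reducible.

\begin{theo}\label{thm-local}
Assume that some model carries no divisor of positive type or, more generally, that some model carries a divisor of negative type. Then a barrier exists, and the following hold$:$
\begin{enumerate}
\item[(1)] Every psh function on $U$ is bounded above near $Y$.
\item[(2)] For any smooth real $(1,1)$-form $\theta$ on $X$, every $\theta$-psh function $\varphi$ on $U$ satisfies $\varphi\leq C-A\log|s|$ near $Y$ for some $A,C>0$.
\end{enumerate}
In particular, if $U$ is Stein, then every model carries a divisor of positive type.
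\end{theo}

\begin{proof}
A barrier exists by Propositions \ref{prop-alternative} and \ref{prop-barrier}. The set $L\cup Y$ is a compact neighborhood of $Y$, so $\theta\leq A'\omega$ near it for some $A'\geq 0$. For a psh function we take $A'=0$. Letting $t\to\infty$ in Lemma \ref{lemm-maximum}, we obtain $\varphi\leq\max_\Gamma\varphi-A'\rho$ on $L$. Together with (ii), this proves (1) and (2). A Stein manifold has a psh exhaustion function, so the last assertion follows from (1).
\end{proof}

\section{Function theory on the complement}\label{Sec4}

\subsection{Proof of Theorem \ref{thm-normal}}\label{Sec4-1}

\begin{proof}[Proof of Theorem \ref{thm-normal}]
Take a model $\mu:Z\to X$, and let $E_1$ be the strict transform of $Y$. Then $E_1\to Y$ is a resolution. Suppose that $Z$ carries a divisor $D$ of positive type, and write $\mu_*D=aY$. By Lemma \ref{lemm-negativity}, we have $a>0$, and $G:=a\mu^*Y-D$ is effective. Since $G$ does not contain $E_1$, the class
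$$
a\,\mu^*Y|_{E_1}=D|_{E_1}+G|_{E_1}
$$
is pseudo-effective. This contradicts the assumption on $N_{Y/X}$. Hence Theorem \ref{thm-local} applies.

A psh function that is bounded above near $Y$ extends across $Y$, which gives (1). For (2), we fix a smooth hermitian metric on $F$. There is a smooth form $\theta$ on $X$, depending only on the curvature of $F$, such that $\log|\sigma|$ is $\theta$-psh for every non-zero $\sigma\in H^0(X\setminus Y,F)$. By Theorem \ref{thm-local} (2), the section $s^k\sigma$ is bounded near $Y$ for large $k$. It extends holomorphically by the Riemann extension theorem. The last assertion follows by applying (1) to a psh exhaustion function.
\end{proof}

\subsection{Proof of Theorem \ref{thm-concave}}\label{Sec4-2}

In this subsection, $(X,\omega)$ is compact K\"ahler. The main step is the following proposition. The way Theorem \ref{thm-morse} enters its proof is taken from the orthogonality estimate of \cite[Section 4]{BDPP}.

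\begin{prop}\label{prop-exceptional}
If $Y$ is exceptional, then some model carries no divisor of positive type.
\end{prop}

\begin{proof}
\textit{Step 1.} We show that there is $t_0>0$ such that $\alpha:=\omega+t_0Y$ satisfies
\begin{equation}\label{eq-stationary}
\vol(\alpha+tY)\leq\vol(\alpha)\quad\text{for all }t\geq 0.
\end{equation}
The class $\omega+tY$ contains the positive current $\omega+t[Y]$. Hence $N(\omega+tY)\leq tY$ by Theorem \ref{thm-zariski}. Thus $B_t:=tY-N(\omega+tY)$ is an effective divisor supported on $Y$, and $\omega+B_t$ is modified nef. Suppose that the coefficients of the $B_t$ are unbounded. Dividing by the largest coefficient and passing to a limit, we obtain a non-zero effective modified nef divisor supported on $Y$, contrary to the assumption. Therefore $B_t\leq t_0Y$ for some $t_0>0$ and all $t\geq 0$. It follows that
$$
\vol(\omega+tY)=\vol(\omega+B_t)\leq\vol(\omega+t_0Y),
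$$
which proves \eqref{eq-stationary}.

\smallskip
\textit{Step 2.} There are models $\mu_k:Z_k\to X$ and K\"ahler classes $P_k$ on $Z_k$ such that
\begin{equation}\label{eq-fujita}
\mu_k^*\alpha-P_k\text{ is pseudo-effective}\quad\text{and}\quad P_k^n\to\vol(\alpha)>0.
\end{equation}
This is Fujita's approximation theorem in the form of \cite[Theorem 1.4]{Bou02}, except that the centers of the blow-ups must lie over $Y$. We explain how to arrange this.

Let $T=\theta+dd^c\varphi$ be a K\"ahler current in $\alpha$ with analytic singularities such that $\int T_{\ac}^n>\vol(\alpha)-1/k$. Write $\omega+t_0[Y]=\theta+dd^c\varphi_0$. The K\"ahler current $\theta+dd^c\max(\varphi,\varphi_0-j)$ has locally bounded potentials on $U$. It equals $T$ on open sets that exhaust the complement of a proper analytic subset as $j\to\infty$. So it satisfies the same mass inequality for large $j$. By regularizing this current and using Fatou's lemma, we may assume that $T$ is smooth on $U$.

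Take a model $\mu_k$ that principalizes the ideal of singularities of $T$. Then $\mu_k^*T=\beta+[E]$, where $E$ is effective and $\beta$ is a closed form with $\beta\geq\ep\mu_k^*\omega$ for some $\ep>0$ and $\int\beta^n=\int T_{\ac}^n$. Subtracting from $\beta$ a small multiple of an effective $\mu_k$-anti-ample exceptional divisor gives the required class $P_k$.

\smallskip
\textit{Step 3.} We show that
\begin{equation}\label{eq-orthogonal}
P_k^{n-1}\cdot\mu_k^*Y\to 0.
\end{equation}
Write $Y=\beta_1-\beta_2$ with K\"ahler classes $\beta_1,\beta_2$. Choose a K\"ahler class $\kappa$ such that $\kappa-\alpha$, $\kappa-\beta_1$, and $\kappa-\beta_2$ are K\"ahler. We omit $\mu_k^*$ from the notation in this step. The class $\kappa-P_k$ is pseudo-effective. Replacing one factor at a time by $\kappa$, we see that every product of $n$ classes chosen from $P_k,\beta_1,\beta_2$ lies in $[0,\kappa^n]$. For $0<t\leq 1$, it follows from \eqref{eq-stationary}, \eqref{eq-fujita}, and Theorem \ref{thm-morse} on $Z_k$ that
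\begin{align*}
\vol(\alpha)&\geq\vol(P_k+t\beta_1-t\beta_2)\\
&\geq(P_k+t\beta_1)^n-nt\,(P_k+t\beta_1)^{n-1}\cdot\beta_2\\
&\geq P_k^n+nt\,P_k^{n-1}\cdot Y-Ct^2,
\end{align*}
where $C$ is independent of $k$ and $t$. Hence $\limsup_kP_k^{n-1}\cdot Y\leq Ct/n$. Since $P_k^{n-1}\cdot Y\geq 0$, we obtain \eqref{eq-orthogonal} by letting $t\to 0$.

\smallskip
\textit{Step 4.} Suppose that every $Z_k$ carries a divisor $D_k$ of positive type. By Lemma \ref{lemm-negativity}, we can rescale $D_k$ so that the largest coefficient of $(\mu_k)_*D_k$ is $1$, and then $D_k\leq\mu_k^*Y$. Let $c_0>0$ be the minimum of $Y'\cdot\omega^{n-1}$ over the components $Y'$ of $Y$. We have
$$
D_k\cdot\mu_k^*\omega^{n-1}\geq c_0\quad\text{and}\quad P_k\cdot\mu_k^*\omega^{n-1}\leq\alpha\cdot\omega^{n-1}.
$$
Lemma \ref{lemm-reverse} now yields
$$
0<\frac{c_0}{\alpha\cdot\omega^{n-1}}\leq 2^{n-1}\,\frac{D_k\cdot P_k^{n-1}}{P_k^n}\leq 2^{n-1}\,\frac{\mu_k^*Y\cdot P_k^{n-1}}{P_k^n}.
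$$
The right hand side tends to zero by \eqref{eq-fujita} and \eqref{eq-orthogonal}. This is a contradiction.
\end{proof}

The next proposition gives the global consequences of a barrier. Finite volume statements for positive line bundles on pseudoconcave manifolds go back to Nadel--Tsuji \cite{NT88}, who count holomorphic sections. We use an extremal function instead, since our metrics have arbitrary cohomology classes.

\begin{prop}\label{prop-volume}
If a barrier $\rho$ exists, then $U$ is pseudoconcave and every K\"ahler metric on $U$ has finite volume.
\end{prop}

\begin{proof}
The open set $\Omega:=\{\rho>-1\}$ is non-empty and relatively compact in $U$. Let $p\in\partial\Omega$, and let $W\subset U$ be a coordinate ball around $p$. By (iii), there is a small closed holomorphic disc in $W$ with center $p$ and boundary in $W\cap\Omega$. Its small translates also have boundaries in $W\cap\Omega$, and their centers fill a neighborhood of $p$. By the maximum principle, $U$ is pseudoconcave.

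Let $\omega'$ be a K\"ahler form on $U$ and put $\eta:=\omega'+\omega$. The set $K:=\{\rho=0\}$ is compact. Consider the family of $\eta$-psh functions on $U$ that are non-positive on $K$. Near each compact set $L_t$, we have $\eta\leq A_t\omega$ for some constant $A_t$. By Lemma \ref{lemm-maximum}, the family is bounded above by $tA_t$ on $K\cup L_t$, and these sets exhaust $U$. Hence the upper semi-continuous regularization $u$ of its supremum is $\eta$-psh. It is locally bounded, since $u\geq 0$. By the balayage argument of Bedford--Taylor \cite{BT82}, the measure $(\eta+dd^cu)^n$ vanishes on $U\setminus K$. Thus it has finite total mass $m$.

Choose $\ep>0$ such that $\sigma:=\ep\log|s|^2$ is $\omega$-psh on $U$. Since $\sigma\to-\infty$ along $Y$, the $\eta$-psh function $u_t:=\max(u,\sigma+t)$ equals $u$ outside a compact subset of $U$. By Stokes' theorem, the measure $(\eta+dd^cu_t)^n$ also has total mass $m$. On the open set $\{u<\sigma+t\}$, this measure equals $(\eta+dd^c\sigma)^n\geq\omega'^n$. Therefore
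$$
\int_{\{u<\sigma+t\}}\omega'^n\leq m.
$$
Letting $t\to\infty$, we obtain $\int_U\omega'^n\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-concave}]
The implication $(1)\Rightarrow(2)$ follows from Propositions \ref{prop-exceptional} and \ref{prop-alternative}. Condition (2) implies (4) by Theorem \ref{thm-local}. It implies (3) and (5) by Propositions \ref{prop-barrier} and \ref{prop-volume}.

We now assume that (1) fails, and show that (3), (4), and (5) all fail. Let $D$ be a non-zero effective modified nef $\mathbb{R}$-divisor supported on $Y$. By the definition and regularization, for each $k\geq 1$, the class $\omega+kD$ contains a K\"ahler current
$$
T_k=\omega+k[D]+dd^c\varphi_k
$$
with analytic singularities along a set $\Sigma_k$ of codimension at least two. On $U$, the function $\varphi_k$ is $\omega$-psh, it is smooth outside $\Sigma_k$, and it tends to $-\infty$ along $\Sigma_k$.

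\smallskip
\textit{Conditions $(4)$ and $(5)$ fail.} Take an exhaustion of $U$ by compact sets $K_k$. Put $\psi_0:=0$, and let $\psi_k$ be a regularized maximum of $\psi_{k-1}$ and $\varphi_k-C_k$. Here the constant $C_k$ is chosen so large that $\psi_k=\psi_{k-1}$ on $K_k$. The limit $\psi$ is a smooth $\omega$-psh function on $U$, and $\psi\geq\varphi_k-C_k$ for every $k$.

Let $a>0$ be the coefficient of some component of $D$. Take coordinates $(z,w)$ near a general point of this component such that $Y=\{w=0\}$. For almost every $z$, the point $(z,0)$ lies in no $\Sigma_k$. For such $z$, we have $\varphi_k(z,w)=-ka\log|w|^2+O(1)$ as $w\to 0$ for each $k$. Hence
\begin{equation}\label{eq-superlog}
\frac{\psi(z,w)}{-\log|w|}\to+\infty\quad\text{as }w\to 0.
\end{equation}
This shows that (4) fails.

Next, $\omega':=2\omega+dd^c\psi$ is a K\"ahler form on $U$ with $\omega'\geq\omega$. If a subharmonic function on a punctured disc has finite Riesz mass, then its means over the circles $\{|w|=r\}$ are $O(\log(1/r))$. By \eqref{eq-superlog}, the form $\omega'$ therefore has infinite integral over the punctured disc $\{z\}\times\{0<|w|<r_0\}$ for almost every $z$. Fubini's theorem gives
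$$
\int_U\omega'^n\geq\int_U\omega'\wedge\omega^{n-1}=+\infty,
$$
so (5) fails.

\smallskip
\textit{Condition $(3)$ fails.} The current $T_k$ has no mass on $\Sigma_k$. Hence
\begin{equation}\label{eq-growth}
\vol(2\omega+kD)\geq\int_{X\setminus\Sigma_k}(\omega+T_k)^n\geq n\,(\omega+kD)\cdot\omega^{n-1}\to+\infty.
\end{equation}
Suppose that $U$ is pseudoconcave with respect to $\Omega\Subset U$, and put $K:=\overline\Omega$. For $p\in\partial\Omega$, take a coordinate ball $B\subset U$ around $p$ and a neighborhood $W\Subset B$ as in the definition. The $\mathcal{O}(B)$-hull of the compact set $K\cap\overline W$ contains a neighborhood of $p$. This hull coincides with the hull with respect to psh functions on $B$ (see \cite[Theorem 4.3.4]{Hor90}). We cover $\partial\Omega$ by finitely many such neighborhoods and use local potentials of $\omega$. In this way, we find an open set $\Omega'$ with $K\subset\Omega'\Subset U$ and a constant $C$ such that
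\begin{equation}\label{eq-hull}
\sup_{\Omega'}\varphi\leq\sup_K\varphi+C\quad\text{for every $2\omega$-psh function $\varphi$ on $U$}.
\end{equation}

By cutting off a potential of $[D]$, we can write $[D]=\theta_D+dd^cg$, where $\theta_D$ is smooth and $g=0$ on $\Omega'$. Put $\theta_k:=2\omega+k\theta_D$, so that $\theta_k=2\omega$ on $\Omega'$. Let $u_k$ be the regularized supremum of the $\theta_k$-psh functions on $X$ that are non-positive on $K$. Since $K$ has non-empty interior, $u_k$ is a $\theta_k$-psh function with minimal singularities. Its non-pluripolar Monge--Amp\`ere measure has total mass $\vol(2\omega+kD)$ and, by balayage on the ample locus, is concentrated on $K$ (see \cite[Sections 1 and 4]{BEGZ}).

The function $kg$ belongs to the family defining $u_k$, so $u_k\geq 0$ on $\Omega'$. If $\varphi$ belongs to this family, then $\varphi-kg$ is $2\omega$-psh on $U$, so $u_k\leq C$ on $\Omega'$ by \eqref{eq-hull}. The Chern--Levine--Nirenberg inequality now shows that
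$$
\vol(2\omega+kD)=\int_K(2\omega+dd^cu_k)^n
$$
is bounded independently of $k$. This contradicts \eqref{eq-growth}, and the theorem is proved.
\end{proof}

\subsection{Proof of Corollary \ref{cor-main}}\label{Sec4-3}

\begin{proof}[Proof of Corollary \ref{cor-main}]
We assume that $Y$ is exceptional and exclude each case.

By Proposition \ref{prop-exceptional} and Theorem \ref{thm-local} (1), every psh function on $U$ extends to $X$ and is therefore constant. This excludes (a).

A complete non-compact Riemannian manifold with non-negative Ricci curvature has infinite volume (see \cite{Yau76}). Hence Theorem \ref{thm-concave} (5) excludes (b).

Let $f:U\to(M,\omega_M)$ be a holomorphic map to a compact K\"ahler manifold. The K\"ahler metric $\omega+f^*\omega_M$ has finite volume by Theorem \ref{thm-concave} (5), so the graph of $f$ has finite volume in $X\times M$. Its closure is analytic by Bishop's theorem \cite{Bis64}. Thus $f$ extends meromorphically, which excludes (c).
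\end{proof}

\begin{rem}
The converse of Corollary \ref{cor-main} does not hold for the Stein property. For example, a fiber of $\mathbb{P}^1\times\mathbb{P}^1\to\mathbb{P}^1$ is nef, but its complement contains compact curves. What the numerical condition on $Y$ characterizes exactly is the failure of pseudoconcavity.
\end{rem}

\end{document}
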